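\documentclass[a4paper,twoside]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dxa}{\partial_x^{\alpha}}
\newcommand{\Dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}

\begin{document}
\title{Optimal time decay rates of a kinetic-fluid-Poisson system\\ without spectrum analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Li and Zhong recently showed that small solutions of the Vlasov-Poisson-Fokker-Planck/Navier-Stokes-Poisson (VPFP/NSP) system in $\R^3$ are global and decay at the optimal rate $(1+t)^{-3/4}$, and that the electric field and the relative velocity decay like $(1+t)^{-5/4}$. Their proof rests on a description of the spectrum of the linearized operator. We give a short self-contained proof of the whole result, including the weighted velocity estimates and the lower bounds, with no resolvent estimate, eigenfunction expansion or semigroup decomposition. Subtracting an explicit damped plasma oscillation removes the Coulomb singularity of the data, after which the energy identity controls the low frequencies. The lower bounds come from the conservation laws, and they hold whenever the total mass or the total momentum of the perturbation is nonzero.
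\end{abstract}

\tableofcontents

\section{Introduction}
Sprays, aerosols and plasmas with one hot and one cold species are often modelled by coupling a kinetic equation to the equations of a fluid. If the two phases carry opposite charges, they interact through an electric field as well as through friction. This leads to the Vlasov-Poisson-Fokker-Planck/Navier-Stokes-Poisson (VPFP/NSP) system
\begin{equation}\label{orig}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF+\nabla_x\Phi\cdot\nabla_vF=\nabla_v\cdot[\nabla_vF+(v-u)F],\\
&\partial_t\varrho+\dv_x(\varrho u)=0,\\
&\partial_t(\varrho u)+\dv_x(\varrho u\otimes u)-\Delta_xu+\nabla_x\varrho^\gamma+\varrho\nabla_x\Phi=\int_{\R^3}(v-u)F\,dv,\\
&\Delta_x\Phi=\int_{\R^3}F\,dv-\varrho .
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$ and $\gamma\ge1$. The unknowns are the particle distribution $F(t,x,v)$, the density $\varrho(t,x)$ and velocity $u(t,x)$ of the fluid, and the potential $\Phi(t,x)$.

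Without the field, much is known about such models. Weak solutions were constructed in \cite{MV}. Classical solutions near equilibrium and their decay were studied by energy and Fourier methods in \cite{CDM,DL,LMW}, and the relative velocity was shown to decay half an order faster in \cite{LNW,LS}. A self-consistent field changes the low frequencies, because for integrable data with nonzero total charge its Fourier transform has size $|\xi|^{-1}$. For the NSP system this slows the decay of the momentum to $(1+t)^{-1/4}$ \cite{LMZ}, and for the bipolar NSP system the rates in \cite{CWZ} depend on the integrability of the initial field. For \eqref{orig}, Chen, Li and Zhong \cite{CLZ} discovered by spectrum analysis that there is no such loss. We know of no other proof of their result, and our purpose is to give a simpler one.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\chi=\sqrt M$, and let $(\cdot,\cdot)$ be the inner product of $L^2(\R^3_v)$. Put
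\[
F=M+\chi f,\qquad \varrho=1+\rho,\qquad E=\nabla_x\Phi,\qquad a=(f,\chi),\qquad b=(f,v\chi),\qquad w=b-u .
\]
In \cite{CLZ} the moments $a,b$ are called $\tau_af,\tau_bf$. With
\[
A=\nabla_v+\frac v2,\qquad A^*=-\nabla_v+\frac v2,\qquad L=-A^*\cdot A=\Delta_v-\frac{|v|^2}4+\frac32,
\]
the system for $U=(f,\rho,u,E)$ reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla f+A^*\cdot(Af-u\chi-E\chi)=A^*\cdot G,\\
&\partial_t\rho+\dv u=-\dv g,\\
&\partial_tu+\gamma\nabla\rho+E-\Delta u-w=h-(G,\chi),\\
&E=\nabla\Delta^{-1}(a-\rho),\qquad (f,\rho,u)|_{t=0}=(f_0,\rho_0,u_0),
\end{aligned}\right.
\end{equation}
where derivatives without a subscript act on $x$, and
\begin{equation}\label{src}
\begin{gathered}
G=(u+E)f,\qquad g=\rho u,\\
h=aE-u\cdot\nabla u-\frac{\rho}{1+\rho}(\Delta u+w-au)-\gamma\big[(1+\rho)^{\gamma-2}-1\big]\nabla\rho .
\end{gathered}
\end{equation}

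\noindent\textbf{Notations:} We write $|\cdot|$ for the Euclidean norm and, for functions of $v$, for the norm of $L^2_v$. We set
\[
|U|^2=|f|^2+\gamma|\rho|^2+|u|^2+|E|^2,\qquad |f|_\sigma^2=|\nabla_vf|^2+|vf|^2,
\]
and $L^2_\sigma$ is the space with norm $|\cdot|_\sigma$. The $L^2_x$ norms of these quantities are $\|\cdot\|$ and $\|\cdot\|_\sigma$. Sobolev norms $\|\cdot\|_{H^k}$ involve $x$-derivatives only. A hat denotes the unitary Fourier transform in $x$, and $\jp{z}=(1+|z|^2)^{1/2}$. For a space $X$ of functions of $x$,
\[
\|f\|_{L^\infty_{v,l}(X)}=\sup_v\,(1+|v|)^l\|f(\cdot,v)\|_X .
\]
Positive constants $c,C$, and those implicit in $\simeq$, depend only on $\gamma$. Finally, let $P_0f=(a+b\cdot v)\chi$, $P_1=I-P_0$ and
\[
D_3(U)=\sum_{|\alpha|\le3}\big(\|\dxa P_1f\|_\sigma^2+\|\dxa\nabla u\|^2+\|\dxa w\|^2\big)
+\sum_{|\alpha|\le2}\big(\|\dxa\nabla(P_0f,\rho)\|^2+\|\dxa E\|_{H^1}^2\big).
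\]
By a solution we mean a distributional solution for which, on every bounded time interval, $\|U\|_{H^3}$ is bounded, $D_3(U)$ is integrable and $\inf(1+\rho)>0$.

The first result is global existence. It is \cite[Theorem 1.1]{CLZ}, where $\|U\|^2_{H^3}$ is denoted by $E_3(U)$.

\begin{thm}\label{thm1}
There is $\delta_0>0$ such that, if $\|U_0\|_{H^3}^2\le\delta_0$, then \eqref{sys}--\eqref{src} has exactly one global solution. It belongs to $C([0,\infty);H^3)$, and
\begin{equation}\label{glob}
\|U(t)\|_{H^3}^2+\int_0^tD_3(U(s))\,ds\le C\|U_0\|_{H^3}^2 .
\end{equation}
\end{thm}

The main result concerns the large time behavior, and it contains \cite[Theorem 1.2]{CLZ}.

\begin{thm}\label{thm2}
There is $\delta_0>0$ such that, if
\begin{equation}\label{small}
\delta:=\|f_0\|_{L^\infty_{v,3}(H^3_x\cap L^1_x)}+\|(\rho_0,u_0)\|_{H^3_x\cap L^1_x}\le\delta_0,
\end{equation}
then Theorem \ref{thm1} applies and, for $|\alpha|\le3$ and $t>0$,
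\begin{equation}\label{upper}
\left\{\begin{aligned}
&\|\dxa f(t)\|_{L^\infty_{v,3}(L^2_x)}+\|\dxa(\rho,u)(t)\|\le C\delta(1+t)^{-\varsigma},\\
&\|\dxa\nabla_vf(t)\|_{L^\infty_{v,2}(L^2_x)}\le C\delta(1+t^{-1/2})(1+t)^{-\varsigma},\\
&\|\dxa E(t)\|+\|(b-u)(t)\|\le C\delta(1+t)^{-5/4},
\end{aligned}\right.
\end{equation}
where $\varsigma=3/4$ if $\alpha=0$ and $\varsigma=5/4$ otherwise. Suppose in addition that
\begin{equation}\label{nonzero}
\int_{\R^3}(a_0+\rho_0)\,dx\ne0\qquad\text{or}\qquad\int_{\R^3}\big(b_0+(1+\rho_0)u_0\big)\,dx\ne0 .
\end{equation}
Then there is $C_1>0$, depending on the data, such that for all large $t$
\begin{equation}\label{lower}
\begin{gathered}
C_1(1+t)^{-3/4}\le\|f(t)\|,\ \|(\rho,u)(t)\|\le C\delta(1+t)^{-3/4},\\
C_1(1+t)^{-5/4}\le\|E(t)\|\le C\delta(1+t)^{-5/4}\qquad\text{if }\gamma>1 .
\end{gathered}
\end{equation}
\end{thm}

\begin{remark}
In \cite{CLZ} the bounds \eqref{lower} are stated for data with $|\hat a_0+\hat\rho_0|\ge d_0>0$ and $\hat b_0+\hat u_0=0$ near $\xi=0$. The first of these conditions alone implies \eqref{nonzero}. The proof there compares a linear term of size $d_0$ with a nonlinear term of size $\delta_0^2$. Here no relation between $d_0$ and $\delta_0$ is needed.
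\end{remark}

\begin{remark}
The eigenvalue expansions in \cite{CLZ} carry further information on the linearized operator, such as its diffusion coefficients. We neither use nor reprove them.
\end{remark}

Let us explain the proof. The natural energy contains $|\hat E_0|^2$, which is of order $|\xi|^{-2}$, so a direct Fourier energy method gives only the rate $(1+t)^{-1/4}$. At zero frequency, however, the linearized field obeys the damped oscillator equation
\begin{equation}\label{osc}
E''+2E'+2E=0 .
\end{equation}
We subtract from $U$ the explicit oscillation that starts from $E_0$. The error is $O(e^{-t}|\xi||\hat E_0|)$, which is no longer singular. The energy identity then bounds the difference uniformly in $|\xi|\le1$, and such a bound is all that Fourier splitting requires. The same oscillator shows that $E$ relaxes to $-\frac{\gamma-1}4\nabla(a+\rho)$. Finally, mass and momentum are conserved, so $a+\rho$ is close to a free sound wave for $|\xi|\ll t^{-1/2}$. This gives all the lower bounds.

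Two further points shorten the nonlinear part. In \eqref{sys} the source $G$ is paired with the dissipated quantity $Af-u\chi$, so the $L^2$ decay closes without velocity weights, and the weighted bounds follow afterwards from one scalar inequality. Also, our estimates hold unchanged for a Galerkin approximation, so no separate local existence theory is needed.

Most of the tools are known. The notation $A,A^*$ is that of \cite{Vil}. Fourier Lyapunov functionals with cross terms go back to Kawashima \cite{Kaw} and were used for related systems in \cite{CDM,DL,DS}. Kinetic sources of the form $A^*\cdot G$ appear in \cite{CDM}, and our cross terms appear, with other weights, in the energy estimate of \cite{CLZ}. Fourier splitting is due to Schonbek \cite{Sch}; for energies that omit the lowest derivatives see \cite{GW}. Filtering out plasma oscillations is familiar from quasineutral limits \cite{Gre}. Faster decay is obtained from damped subsystems in \cite{LNW,LS,Wan}, and conservative variables are a usual device for sharp asymptotics \cite{CWZ,HZ}. The gain of velocity weights from the explicit Fokker-Planck kernel follows the idea of \cite{CLZ,Zho}. What we add is the corrector of Lemma \ref{lemlow} and the lower bound argument of Lemma \ref{lemwave} built on it, which together allow these tools to replace the spectrum analysis.

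Section 2 contains two estimates for the linearized system. Section 3 proves Theorems \ref{thm1} and \ref{thm2}. Two calculus lemmas and the routine compactness and uniqueness arguments are in Section 4.

\section{Fourier Analysis of Linearized VPFP/NSP}
In this section $G,g,h$ are arbitrary sources. Define
\[
Z=Af-u\chi,\qquad \Pi_{ij}=\big(f,(v_iv_j-\delta_{ij})\chi\big)=(Z_i,v_j\chi),\qquad \Q=\nabla\Delta^{-1}\dv .
\]
The decomposition $Z=w\chi+AP_1f$ is orthogonal. The Hermite functions of degree $k$ are eigenfunctions of $-L$ with eigenvalue $k$, so $|AP_1f|^2\ge2|P_1f|^2$. Since also $|A\phi|^2=|\nabla_v\phi|^2+\frac14|v\phi|^2-\frac32|\phi|^2$, we have
\begin{equation}\label{Z}
|Z|^2\simeq|w|^2+|P_1f|_\sigma^2,\qquad|\Pi|\le C|Z| .
\end{equation}
Testing the kinetic equation against $\chi$ and $v\chi$, and using the equations for $\rho$ and $E$, we get
\begin{equation}\label{mom}
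\partial_ta+\dv b=0,\qquad\partial_tb+\nabla a-E+\dv\Pi+w=(G,\chi),\qquad\partial_tE=-\Q(w-g).
\end{equation}

For the rest of the section we fix $\xi\ne0$, replace $\nabla$ by $i\xi$ and omit the hats. Let $\cV$ be either $L^2_\sigma$ or the space $\cV_N$ of products of $\chi$ with polynomials of degree at most $N$, where $N\ge1$. We assume that $f\in L^2_{\rm loc}([0,\infty);\cV)$, that the sources are locally square integrable in time, and that \eqref{sys} holds with the kinetic equation tested against $\cV$ only. Then \eqref{mom} remains valid. Since $\partial_tf\in L^2_{\rm loc}([0,\infty);\cV')$, we may also test against $f$.

\subsection{A Lyapunov Functional}
\begin{lem}\label{lemlyap}
The energy identity
\begin{equation}\label{id}
\frac12\partial_t|U|^2+|Z|^2+|\xi|^2|u|^2=\re\Big[(G,Z)+h\cdot\bar u+g\cdot\overline{(E+i\gamma\xi\rho)}\Big]
\end{equation}
holds. Moreover, there is a quadratic form $\cL\simeq|U|^2$ such that
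\begin{equation}\label{lyap}
\partial_t\cL+c\cD\le\re\big[h\cdot\bar u+\gamma g\cdot\overline{i\xi\rho}\,\big]+C\big(|G|^2+|g|^2+\jp\xi^{-2}|h|^2\big),
\end{equation}
where $\cD=|Z|^2+|\xi|^2|u|^2+|E|^2+|\xi|^2\jp\xi^{-2}|U|^2$.
\end{lem}

\begin{proof}
Since $Af=Z+u\chi$, $(Af,\chi)=b$ and $(Z,\chi)=w$, we have
\begin{align*}
\tfrac12\partial_t|f|^2&=-|Z|^2+\re\big[-w\cdot\bar u+E\cdot\bar b+(G,Z)+(G,\chi)\cdot\bar u\big],\\
\tfrac12\partial_t|u|^2&=-|\xi|^2|u|^2+\re\big[(w-E-i\gamma\xi\rho+h-(G,\chi))\cdot\bar u\big],\\
\tfrac12\partial_t(\gamma|\rho|^2+|E|^2)&=\re\big[(u+g)\cdot\overline{i\gamma\xi\rho}-(w-g)\cdot\bar E\big].
\end{align*}
The sum of these is \eqref{id}.

Let $q_1=i\xi a-E$ and $q_2=i\gamma\xi\rho+E$. Because $i\xi\cdot E=a-\rho$ and $E$ is parallel to $\xi$,
\begin{equation}\label{forces}
|q_1|^2+\gamma^{-1}|q_2|^2=|\xi|^2(|a|^2+\gamma|\rho|^2)+(1+\gamma^{-1}+2|\xi|^2)|E|^2 .
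\end{equation}
Put $J=\re(b\cdot\bar q_1+u\cdot\bar q_2)$ and $R=\jp\xi^2(|Z|^2+|\xi|^2|u|^2+|G|^2+|g|^2)+|h|^2$. By \eqref{sys}, \eqref{Z}, \eqref{mom} and $b=u+w$,
\begin{gather*}
|\partial_tb+q_1|^2+|\partial_tu+q_2|^2\le CR,\\
\big|b\cdot\partial_t\bar q_1+u\cdot\partial_t\bar q_2\big|
=\Big||\xi\cdot b|^2+\gamma(\xi\cdot u)\,\overline{\xi\cdot(u+g)}+w\cdot\overline{\Q(w-g)}\Big|\le CR .
\end{gather*}
Hence $\partial_tJ+\frac12(|q_1|^2+|q_2|^2)\le CR$. Take
\[
\cL=\tfrac12|U|^2+\kappa\jp\xi^{-2}J
\]
with $\kappa>0$ small. Then $\cL\simeq|U|^2$, since $|J|\le C\jp\xi|U|^2$. By \eqref{id}, \eqref{forces} and $|f|\le C(|a|+|u|+|Z|)$, the quantity $\partial_t\cL+c\cD$ is at most the right-hand side of \eqref{id} plus $C(|G|^2+|g|^2+\jp\xi^{-2}|h|^2)$. Young's inequality for $(G,Z)$ and $g\cdot\bar E$ gives \eqref{lyap}.
\end{proof}

\subsection{Low Frequency Estimate}
The next lemma is the key step. It shows that the singular part of the data is damped exponentially.

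\begin{lem}\label{lemlow}
For $0<|\xi|\le1$,
\[
|U(t)|\le CB(t)\big(1+|\xi|^{-1}e^{-t}\big),\qquad\int_0^t|\Pi|^2ds\le CB(t)^2,
\]
where
\[
B(t)=|f_0|+|\rho_0|+|u_0|+\Big(\int_0^t|G|^2ds\Big)^{1/2}+\int_0^t(|g|+|h|)\,ds .
\]
\end{lem}

\begin{proof}
Define $U^p=(f^p,\rho^p,u^p,E^p)$ by
\[
E^p=e^{-t}(\cos t+\sin t)E_0,\quad u^p=-b^p=\tfrac12\partial_tE^p,\quad a^p=-\rho^p=\tfrac12i\xi\cdot E^p,\quad f^p=(a^p+b^p\cdot v)\chi .
\]
The Poisson equation holds for $U^p$. Since $E^p$ solves \eqref{osc} and $w^p=-\partial_tE^p$,
\[
\partial_ta^p=-i\xi\cdot b^p,\qquad\partial_t\rho^p=-i\xi\cdot u^p,\qquad\partial_tb^p=E^p-w^p=-\partial_tu^p .
\]
Using $Af^p=b^p\chi$ and $v=A+A^*$, we find that the left-hand side of the kinetic equation for $U^p$ equals
\[
i(v\cdot\xi)f^p-i\xi\cdot b^p\chi=A^*\cdot(i\xi f^p).
\]
Thus $U^p$ solves \eqref{sys} with the sources
\[
G^p=i\xi f^p,\qquad g^p=0,\qquad h^p=i\xi(a^p+\gamma\rho^p)+|\xi|^2u^p .
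\]
As $|\xi||E_0|=|a_0-\rho_0|\le B(0)$, we have $|\xi||U^p|+|G^p|+|h^p|\le Ce^{-t}B(0)$.

Let $V=U-U^p$. Its field vanishes at $t=0$, and $u^p(0)=0$, so $|V(0)|\le CB(0)$. Identity \eqref{id} for $V$ gives
\[
\partial_t|V|^2+|Z-Z^p|^2\le|G-G^p|^2+C(|g|+|h-h^p|)|V| .
\]
We integrate, take the supremum in time and use Young's inequality. This yields
\[
\sup_{s\le t}|V(s)|^2+\int_0^t|Z-Z^p|^2ds\le CB(t)^2 .
\]
Both claims follow, because $\Pi^p=0$ and hence $|\Pi|\le C|Z-Z^p|$.
\end{proof}

\section{The Original Nonlinear Problem}
From now on the sources are given by \eqref{src}. Set
\[
\Lambda=\|\nabla U\|_{H^2},\qquad\Lambda_+=\Lambda+\|\nabla u\|_{H^3},\qquad
(\cE_k,\cD_k)=\sum_{k\le|\alpha|\le3}\int_{\R^3}\xi^{2\alpha}(\cL,\cD)\,d\xi\quad(k=0,1).
\]
By \eqref{Z} and Plancherel's theorem,
\begin{equation}\label{equiv}
\cE_0\simeq\|U\|_{H^3}^2,\qquad\cE_1\simeq\Lambda^2,\qquad\cD_0\simeq D_3(U),\qquad\Lambda_+^2\le C(\cE_1+\cD_1)\le C\cD_0 .
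\end{equation}

\subsection{Energy Estimate}
\begin{lem}\label{lemsrc}
If $\|U\|_{H^3}$ is small enough, then
\begin{gather}
\sup_\xi|(\hat G,\hat g,\hat h)|\le C\cE_0,\qquad\|(G,g,h)\|\le C\Lambda\cE_0^{1/2},\label{s1}\\
\|h\|\le C\cD_0,\qquad\|\nabla(G,g)\|_{H^2}+\|\nabla h\|_{H^1}\le C\Lambda\Lambda_+ .\label{s2}
\end{gather}
\end{lem}

\begin{proof}
The bounds on $G$ and $g$ follow from $\sup|\widehat{\phi\psi}|\le\|\phi\|\|\psi\|$ and Lemma \ref{lemprod}, applied for each $v$ in the case of $G$. The function $h$ is a linear combination of products $\phi\psi$ with
\begin{equation}\label{list}
\phi\in\Big\{a,\ u,\ \frac\rho{1+\rho},\ (1+\rho)^{\gamma-2}-1\Big\},\qquad\psi\in\{E,\ w,\ au\}\cup\{\nabla\rho,\ \nabla u,\ \Delta u\}.
\end{equation}
By Lemma \ref{lemprod}, $\|\phi\|^2\le C\cE_0$, $\|\nabla\phi\|_{H^2}\le C\Lambda$ and $\|\psi\|^2\le C\min(\cE_0,\cD_0)$. Also, $\|\nabla\psi\|_{H^2}\le C\Lambda$ for the first group of $\psi$, and $\|\psi\|_{H^2}\le C\Lambda_+$ for the second. The same product inequalities now give the bounds on $h$.
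\end{proof}

For $N\ge1$ we define the \emph{Galerkin solution} $U^N$ as follows. Its Fourier transform vanishes for $|\xi|>N$. For $|\xi|\le N$ it solves \eqref{sys} in the sense of Section 2 with $\cV=\cV_N$, the sources \eqref{src} being computed from $U^N$. Its data are obtained by cutting off $\hat U_0$ to $|\xi|\le N$ and projecting $f_0$ onto $\cV_N$ orthogonally in $L^2_v$.

The functions $U$ with this Fourier support, with $f(x,\cdot)\in\cV_N$ and with $E=\nabla\Delta^{-1}(a-\rho)$, form a closed subspace of $L^2$ on which all Sobolev norms are equivalent. With the last equation of \eqref{mom} for $E$, the Galerkin problem is an ordinary differential equation in this space, and it is locally Lipschitz where $\|\rho\|_{L^\infty}<1/2$. So $U^N$ exists, and is smooth in $x$, as long as $\|U^N\|_{H^3}$ stays small.

\begin{lem}\label{lemen}
While $\|U^N\|_{H^3}$ is below a small constant independent of $N$, the Galerkin solution satisfies
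\begin{equation}\label{en}
\Dt\cE_0+c\cD_0\le0,\qquad\Dt\cE_1+c\cD_1\le C\cE_1^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{lyap} by $\xi^{2\alpha}$ and integrate over $|\xi|\le N$. The right-hand side is at most
\[
R_\alpha=\int\dxa h\cdot\dxa u\,dx-\gamma\int\dxa\dv(\rho u)\,\dxa\rho\,dx+C\|\dxa(G,g)\|^2+C\|\dxa h\|_{H^{-1}}^2 .
\]
By Lemma \ref{lemsrc},
\[
R_0\le\|h\|\|u\|+\gamma\|g\|\|\nabla\rho\|+C\|(G,g,h)\|^2\le C\cE_0^{1/2}\cD_0 .
\]
Let $1\le|\alpha|\le3$. Then $\|\dxa h\|_{H^{-1}}\le C\|\nabla h\|_{H^1}$ and $\|\dxa u\|_{H^1}\le C\Lambda_+$, so \eqref{s2} bounds every term of $R_\alpha$ except the second by $C\Lambda\Lambda_+^2$. For the second, \eqref{prod} and an integration by parts give
\[
\|\dxa\dv(\rho u)-u\cdot\nabla\dxa\rho\|\le C\Lambda\|\nabla u\|_{H^3},\qquad
\Big|\int(u\cdot\nabla\dxa\rho)\,\dxa\rho\,dx\Big|\le\tfrac12\|\dv u\|_{L^\infty}\Lambda^2 .
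\]
Hence $R_\alpha\le C\Lambda\Lambda_+^2\le C\cE_1^{1/2}(\cE_1+\cD_1)$. Summing over $\alpha$, and using \eqref{equiv} and the smallness of $\cE_0$, we obtain \eqref{en}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
By the first inequality in \eqref{en} and continuity in time, each $U^N$ is global and satisfies \eqref{glob} with $C$ independent of $N$. In Section \ref{secex} we check that a subsequence converges, weakly in $H^3$ at each time, to a solution, and that this solution is unique and continuous in $H^3$. Estimate \eqref{glob} passes to the limit by weak lower semicontinuity.
\end{proof}

\subsection{Optimal Time-Decay Rates of Nonlinear VPFP/NSP}
Assume \eqref{small}. Since $\jp v^{-3}\in L^2(\R^3)$ and $|\xi|^{-1}\in L^2_{\rm loc}(\R^3)$,
\[
\sup_\xi|(\hat f_0,\hat\rho_0,\hat u_0)|+\|U_0\|_{H^3}\le C\delta .
\]
So Theorem \ref{thm1} provides a global solution $U$. We first prove its decay in $L^2$.

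\begin{lem}\label{lemdec}
If $\delta_0$ is small enough, then
\begin{equation}\label{dec}
\|U(t)\|_{H^3}\le C\delta(1+t)^{-3/4},\qquad\Lambda(t)\le C\delta(1+t)^{-5/4},
\end{equation}
and, for almost every $|\xi|\le1$,
\begin{equation}\label{pt}
|\hat U(t,\xi)|\le C\delta\big(1+|\xi|^{-1}e^{-t}\big),\qquad\int_0^\infty|\hat\Pi(s,\xi)|^2ds\le C\delta^2 .
\end{equation}
\end{lem}

\begin{proof}
Consider first a Galerkin solution, and let
\[
X(t)=\sup_{s\le t}\big[(1+s)^{3/2}\cE_0(s)+(1+s)^{5/2}\cE_1(s)\big].
\]
By \eqref{s1}, Lemma \ref{lemlow} holds with $B\le C(\delta+X)$. Hence, for $r\le1$,
\[
\int_{|\xi|\le r}|\hat U|^2d\xi\le C(\delta+X)^2(r^3+re^{-2t}).
\]
For $|\xi|\ge r$ we have $\cD\ge cr^2\cL$. Therefore \eqref{en} gives, for $k=0,1$,
\[
\Dt\cE_k+cr^2\cE_k\le Cr^{2+2k}\int_{|\xi|\le r}|\hat U|^2d\xi+CX^{3/2}(1+t)^{-15/4}.
\]
Choose $r^2=t_0/(t_0+t)$, where $t_0\ge1$ is fixed with $ct_0\ge3$. As $15/4>7/2$, we get
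\[
\Dt\big[(t_0+t)^3\cE_k\big]\le C\big[(\delta+X)^2+X^{3/2}\big](1+t)^{1/2-k}.
\]
Integration gives $X\le C(\delta^2+X^{3/2}+X^2)$. Since $X$ is continuous and $X(0)\le C\delta^2$, it follows that $X\le C\delta^2$ for all $t$, uniformly in $N$. This proves \eqref{dec} for $U^N$, and then for the weak limit $U$. Lemma \ref{lemlow} applied to $U$, together with \eqref{s1} and \eqref{dec}, gives \eqref{pt}.
\end{proof}

Next we treat the field and the relative velocity. Let
\[
n=a+\rho,\qquad m=b+(1+\rho)u,\qquad c_*^2=\frac{\gamma+1}2,\qquad\beta=\frac{\gamma-1}4 .
\]
Then $\partial_tn+\dv m=0$, and $\dv E=a-\rho$ implies
\begin{equation}\label{alg}
a+\gamma\rho=c_*^2n-2\beta\dv E,\qquad a-\gamma\rho=c_*^2\dv E-2\beta n .
\end{equation}
Write $\|\phi\|_{(r)}$ for the norm of $\hat\phi$ in $L^2(|\xi|\le r)$.

\begin{lem}\label{lemfield}
Let $Y=E+\beta\nabla n$. For $0<r\le\infty$,
\[
\|(Y,w)(t)\|_{(r)}\le C\delta\big[\min(1,r)(1+t)^{-5/4}+(1+t)^{-2}\big].
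\]
\end{lem}

\begin{proof}
Testing the kinetic equation against $\psi_{ij}=(v_iv_j-\delta_{ij})\chi$ gives
\[
\partial_t\Pi_{ij}+2\Pi_{ij}=(G,A\psi_{ij})-(v\cdot\nabla f,\psi_{ij}).
\]
The right-hand side has $L^2$ norm at most $C\Lambda$. With \eqref{dec} and Lemma \ref{lemprod}, this shows that
\begin{equation}\label{Pi}
\|(\Pi,\nabla u,\nabla E,\nabla m)(t)\|_{H^1}\le C\delta(1+t)^{-5/4}.
\end{equation}
By \eqref{sys}, \eqref{mom} and \eqref{alg},
\begin{align*}
\partial_tY+\Q w&=\Q(g-\beta\Delta m),\\
\partial_tw+2w-2Y&=-\dv\Pi-\Delta(u+c_*^2E)+2(G,\chi)-h .
\end{align*}
Here $Y=\Q Y$. In the homogeneous system, $(I-\Q)w$ decays like $e^{-2t}$, and $(Y,\Q w)$ evolves by the constant matrix $\left(\begin{smallmatrix}0&-1\\2&-2\end{smallmatrix}\right)$, whose eigenvalues are $-1\pm i$. So the propagator is bounded by $Ce^{-t}$ at each frequency. In the norm $\|\cdot\|_{(r)}$, the terms on the right containing $\dv$ or $\Delta$ are at most $C\delta\min(1,r)(1+t)^{-5/4}$ by \eqref{Pi}. The other terms are at most $C\delta^2(1+t)^{-2}$ by \eqref{s1} and \eqref{dec}. Duhamel's formula completes the proof.
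\end{proof}

The velocity weights are recovered from smoothing over a time interval of length three.

\begin{lem}\label{lemweight}
Let $(\|\cdot\|_*,\varsigma)$ be either $(\|\cdot\|_{H^3_x},3/4)$ or $(\|\nabla\cdot\|_{H^2_x},5/4)$, the second norm being that of the gradient. Then
\[
\jp v^3\|f(t,\cdot,v)\|_*+(1+t^{-1/2})^{-1}\jp v^2\|\nabla_vf(t,\cdot,v)\|_*\le C\delta(1+t)^{-\varsigma}.
\]
\end{lem}

\begin{proof}
Put $z(t,v)=\|f(t,\cdot,v)\|_*$ and $y=\jp vz+\|\nabla_vf\|_*$. By \eqref{glob}, $y\in L^2_{\rm loc}([0,\infty);L^2_v)$. The kinetic equation is
\begin{equation}\label{kin}
\partial_tf+v\cdot\nabla f-Lf=(u+E)\cdot A^*(\chi+f).
\end{equation}
Fix $\tau\ge0$ and let $\eta=\delta(1+\tau)^{-\varsigma}$. By Lemma \ref{lemprod} and \eqref{dec}, at times later than $\tau$ the right-hand side has $\|\cdot\|_*$ norm at most $C(\eta\jp v^{-3}+y)$.

Let $\Theta_t$ be the Gaussian of Lemma \ref{lemmehler}, and let $k_t=t^{-1/2}\Theta_t$. Since $\|\cdot\|_*$ is a weighted $L^2_\xi$ norm, Duhamel's formula, Minkowski's inequality and that lemma give
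\[
y(t)\le Ck_{t-\tau}*z(\tau)+C\int_\tau^tk_{t-s}*\big(\eta\jp v^{-3}+y(s)\big)ds,\qquad\tau<t\le\tau+3,
\]
where $*$ is convolution in $v$. We iterate this inequality, as in the singular Gronwall lemma \cite{Hen}. The $j$-fold convolution of $k$ in $(t,v)$ is
\[
k^{(j)}_t=\frac{\pi^{j/2}}{\Gamma(j/2)}\,t^{j/2-1}\Theta_t .
\]
Hence the remainder $C^j\int_\tau^tk^{(j)}_{t-s}*y(s)\,ds$ tends to zero in $L^2_v$, and $\sum_{j\ge1}C^jk_t^{(j)}$ is at most a constant times $k_t$ for $t\le3$. Moreover $\Theta_t*\jp v^{-l}\le C\jp v^{-l}$ for $t\le3$ and $0\le l\le3$. We conclude that
\begin{equation}\label{gain}
y(t)\le C(t-\tau)^{-1/2}\Theta_{t-\tau}*z(\tau)+C\eta\jp v^{-3},\qquad\tau<t\le\tau+3 .
\end{equation}

Let $t\ge3$. By \eqref{dec}, the $L^2_v$ norm of $z(t-3)$ is at most $C\delta t^{-\varsigma}$. Apply \eqref{gain} on three consecutive unit intervals, using the Cauchy-Schwarz inequality on the first and $z\le\jp v^{-1}y$ on the other two. This gives, in turn,
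\[
y(t-2)\le C\delta t^{-\varsigma},\qquad y(t-1)\le C\delta t^{-\varsigma}\jp v^{-1},\qquad y(t)\le C\delta t^{-\varsigma}\jp v^{-2},
\]
and the last bound is the claim.

For $t\le3$, \eqref{gain} with $\tau=0$ and \eqref{small} give $y(t)\le C\delta t^{-1/2}\jp v^{-3}$. Duhamel's formula and the first bound of Lemma \ref{lemmehler} then give
\[
z(t)\le C\Theta_t*z(0)+C\int_0^t\Theta_{t-s}*\big(\delta\jp v^{-3}+y(s)\big)ds\le C\delta\jp v^{-3}.\qedhere
\]
\end{proof}

All the lower bounds follow from a single estimate for $n$.

\begin{lem}\label{lemwave}
If \eqref{nonzero} holds, then $\displaystyle\liminf_{t\to\infty}t^{5/4}\|\nabla n(t)\|_{(t^{-1/2})}>0$.
\end{lem}

\begin{proof}
Add the equation for $b$ in \eqref{mom} to the momentum equation in \eqref{orig}. The friction terms cancel, and the electric force is $(a-\rho)E=\dv(E\otimes E-\frac12|E|^2I)$. By \eqref{alg},
\[
\partial_tn+\dv m=0,\qquad\partial_tm+c_*^2\nabla n=\dv S,\qquad S=\nabla(u+2\beta E)-\Pi+S_2,
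\]
where
\[
S_2=E\otimes E-\varrho u\otimes u-\big(\tfrac12|E|^2+\varrho^\gamma-1-\gamma\rho\big)I,\qquad\|S_2\|_{L^1}\le C\|U\|^2 .
\]
Let $t\ge1$ and $|\xi|\le t^{-1/2}$. By \eqref{dec}, \eqref{pt} and the Cauchy-Schwarz inequality in time,
\[
\int_0^t|\hat S(s,\xi)|\,ds\le C\delta\big(|\xi|t+\sqrt t+1\big)\le C\delta\sqrt t .
\]
Solving the wave system for $(\hat n,\omega\cdot\hat m)$, where $\omega=\xi/|\xi|$, we obtain
\begin{equation}\label{wave}
\Big|\hat n(t)-\hat n_0\cos(c_*|\xi|t)+\frac i{c_*}\,\omega\cdot\hat m_0\sin(c_*|\xi|t)\Big|\le C|\xi|\int_0^t|\hat S|\,ds\le C\delta|\xi|\sqrt t .
\end{equation}

Fix $\epsilon\in(0,1)$ and let $\Omega_t=\{\epsilon/2\le|\xi|\sqrt t\le\epsilon\}$. Since $n_0,m_0\in L^1$, on $\Omega_t$ we may replace $\hat n_0,\hat m_0$ in \eqref{wave} by their values at the origin, with an error $o(1)$ as $t\to\infty$. These values are real, so the squared modulus of the main term becomes
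\[
\hat n_0(0)^2\cos^2(c_*|\xi|t)+c_*^{-2}(\omega\cdot\hat m_0(0))^2\sin^2(c_*|\xi|t).
\]
By the substitution $\xi=\zeta/\sqrt t$ and the Riemann-Lebesgue lemma, its mean over $\Omega_t$ tends to
\[
d^2:=\frac12\hat n_0(0)^2+\frac1{6c_*^2}|\hat m_0(0)|^2,
\]
and $d>0$ by \eqref{nonzero}. Therefore
\[
\liminf_{t\to\infty}|\Omega_t|^{-1/2}\|\hat n(t)\|_{L^2(\Omega_t)}\ge d-C\delta\epsilon,
\]
which is positive for small $\epsilon$. The lemma follows, since $|\Omega_t|=c\epsilon^3t^{-3/2}$ and $|\xi|\ge\frac\epsilon2t^{-1/2}$ on $\Omega_t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
In \eqref{upper}, the bounds on $f$ and $\nabla_vf$ are Lemma \ref{lemweight}. The bounds on $\rho$, $u$ and the derivatives of $E$ are contained in \eqref{dec}. Those on $E=Y-\beta\nabla n$ and $w=b-u$ follow from \eqref{dec} and Lemma \ref{lemfield} with $r=\infty$. This also proves the upper bounds in \eqref{lower}.

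Assume \eqref{nonzero}, and let $t\ge1$ and $r=t^{-1/2}$. We have $2a=n+\dv E$, $2\rho=n-\dv E$ and $\|f\|\ge\|a\|$. So \eqref{dec} and Lemma \ref{lemfield} give
\begin{align*}
2\min(\|f\|,\|\rho\|)&\ge\|n\|-\|\dv E\|\ge t^{1/2}\|\nabla n\|_{(r)}-C\delta t^{-5/4},\\
\|E\|&\ge\beta\|\nabla n\|_{(r)}-\|Y\|_{(r)}\ge\beta\|\nabla n\|_{(r)}-C\delta t^{-7/4}.
\end{align*}
Since $\beta>0$ for $\gamma>1$, Lemma \ref{lemwave} yields the lower bounds in \eqref{lower}.
\end{proof}

\section{Appendix}
\subsection{Useful Lemmas}
\begin{lem}\label{lemprod}
Let $\phi\in H^3(\R^3)$ and $|\alpha|+|\alpha'|\le k\le3$. Then
\begin{equation}\label{prod}
\|\phi\|_{W^{1,\infty}}\le C\|\nabla\phi\|_{H^2},\qquad\|\dxa\phi\,\partial_x^{\alpha'}\psi\|\le C\|\nabla\phi\|_{H^2}\|\psi\|_{H^k}.
\end{equation}
In particular $\|\phi\psi\|_{H^k}\le C\|\nabla\phi\|_{H^2}\|\psi\|_{H^k}$, and $\|\nabla(\phi\psi)\|_{H^2}\le C\|\nabla\phi\|_{H^2}\|\nabla\psi\|_{H^2}$ for $\psi\in H^3$. If $\Psi$ is smooth near $0$, $\Psi(0)=0$ and $\|\phi\|_{H^3}$ is small, then $\|\Psi(\phi)\|\le C_\Psi\|\phi\|$ and $\|\nabla\Psi(\phi)\|_{H^2}\le C_\Psi\|\nabla\phi\|_{H^2}$.
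\end{lem}

\begin{proof}
The first bound follows from $W^{1,6}\subset L^\infty$ and $\|\phi\|_{L^6}\le C\|\nabla\phi\|$. For the second, use the Sobolev embeddings and H\"older's inequality with exponents $(\infty,2)$ if $|\alpha|\le1$, $(6,3)$ if $|\alpha|=2$, and $(2,\infty)$ if $|\alpha|=3$. The remaining claims follow from the Leibniz rule and the chain rule.
\end{proof}

\begin{lem}\label{lemmehler}
Let $K(t,\xi,v,v')$ be the integral kernel of $e^{t(L-iv\cdot\xi)}$, and let $\Theta_t(v)=(8\pi t)^{-3/2}e^{-|v|^2/(8t)}$. For $0<t\le3$ and all $\xi,v,v'$ we have the pointwise bounds
\[
|K|\le C\Theta_t(v-v'),\qquad\jp v|K|+|\nabla_vK|\le Ct^{-1/2}\Theta_t(v-v').
\]
\end{lem}

\begin{proof}
Let $\theta=\tanh(t/2)$. Then
\[
K=\big(2\pi(1-e^{-2t})\big)^{-3/2}\exp\Big(-\frac\theta8|v+v'|^2-\frac{|v-v'|^2}{8\theta}-i\theta\xi\cdot(v+v')-(t-2\theta)|\xi|^2\Big).
\]
For $\xi=0$ this is Mehler's classical formula. The general case follows on shifting $v$ and $v'$ by $2i\xi$ and multiplying by $e^{-t|\xi|^2}$ (see also \cite[Section 2]{WZ}), because
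\[
L-iv\cdot\xi=\Delta_v-\tfrac14(v+2i\xi)\cdot(v+2i\xi)+\tfrac32-|\xi|^2 .
\]
We have $ct\le\theta\le t/2$ and $t-2\theta\ge\frac23\theta^3$. So, with $\ell=\theta^{1/2}|v+v'|+\theta^{-1/2}|v-v'|+\theta^{3/2}|\xi|$,
\[
|K|\le Ce^{-c\ell^2}\Theta_t(v-v'),\qquad\jp v+|\nabla_vK|/|K|\le C\theta^{-1/2}(1+\ell).
\]
Both bounds follow.
\end{proof}

\subsection{Existence and Uniqueness}\label{secex}
We supply the steps postponed in the proof of Theorem \ref{thm1}.

\medskip\noindent\emph{Convergence.} By \eqref{glob} and the equations, $\partial_t(\rho^N,u^N,E^N)$ is bounded in $L^\infty(0,\infty;L^2)$. So is $\partial_t(f^N,\psi)$ for each fixed Hermite function $\psi$. By the theorems of Arzel\`a-Ascoli and Rellich, there is a subsequence along which $U^N(t)\rightharpoonup U(t)$ in $H^3$ for every $t$, and $(\rho^N,u^N,E^N)$ converges locally uniformly in $(t,x)$. Every term in \eqref{src} is a smooth function of $(\rho,u,E)$ multiplied by one of the weakly convergent quantities $f,a,w,\nabla\rho,\nabla u,\Delta u$. Hence the sources converge weakly in $L^2$, and $U$ solves \eqref{sys}--\eqref{src} with data $U_0$.

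\medskip\noindent\emph{Uniqueness.} Let $U'$ be another solution with the same data on $[0,T]$. A tilde denotes a difference, so that $\tilde U=U-U'$, and $C'$ may depend on $U'$ and $T$. Integrating \eqref{id} in $\xi$ gives
\[
\frac12\Dt\|\tilde U\|^2+\|\tilde Z\|^2+\|\nabla\tilde u\|^2=\int\big[(\tilde G,\tilde Z)+\tilde h\cdot\tilde u+\tilde g\cdot(\tilde E+\gamma\nabla\tilde\rho)\big]dx .
\]
By Lemma \ref{lemprod}, $\|(\tilde G,\tilde g)\|\le C'\|\tilde U\|$. Since $\tilde g=\tilde\rho u'+\rho\tilde u$, an integration by parts gives
\[
\Big|\int\tilde g\cdot\nabla\tilde\rho\,dx\Big|\le C'\|\tilde U\|\big(\|\tilde U\|+\|\nabla\tilde u\|\big).
\]
In the notation of \eqref{list}, $\tilde h$ is a combination of terms $\tilde\phi\psi'+\phi\tilde\psi$, where
\[
\|\tilde\phi\|\,\|\psi'\|_{L^3}\le C'\|\tilde U\|,\qquad\|\phi\|_{W^{1,\infty}}\le C\Lambda,\qquad\|\tilde\psi\|_{H^{-1}}\le C'\|\tilde U\|+\|\nabla\tilde u\| .
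\]
Thus $|\int\tilde h\cdot\tilde u\,dx|\le(C'\|\tilde U\|+C\Lambda\|\nabla\tilde u\|)\|\tilde u\|_{H^1}$. Here $\Lambda$ belongs to the small solution $U$, so $C\Lambda\le1/2$. Young's inequality now gives $\Dt\|\tilde U\|^2\le C'\|\tilde U\|^2$, and therefore $\tilde U=0$.

\medskip\noindent\emph{Continuity in $H^3$.} We work on a bounded time interval. The right-hand side of \eqref{kin} lies in $L^2_tH^3$, so $f$ is continuous by Duhamel's formula. For $E$ we use $\partial_tE\in L^\infty_tH^3$, and for $u$ we use $u\in L^2_tH^4$ and $\partial_tu\in L^2_tH^2$. Finally, $\partial_t\rho+u\cdot\nabla\rho=-(1+\rho)\dv u$. A linear transport equation in $\R^3$ with velocity in $L^2_tH^4$, source in $L^1_tH^3$ and data in $H^3$ has a unique solution, which lies in $C_tH^3$ \cite[Theorem 3.19]{BCD}. This completes the proof of Theorem \ref{thm1}.

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{-1pt}
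\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin: Fourier Analysis and Nonlinear Partial Differential Equations, Springer, 2011.
\bibitem{CDM} J.A. Carrillo, R.J. Duan, A. Moussa: Global classical solutions close to equilibrium to the Vlasov-Fokker-Planck-Euler system, Kinet. Relat. Models, 4(2011), 227--258.
\bibitem{CLZ} J.H. Chen, H.L. Li, M.Y. Zhong: Spectrum analysis and optimal time decay rates of a kinetic-fluid-Poisson system, (2026), arXiv:2608.02377.
\bibitem{CWZ} Q. Chen, G.C. Wu, Y.H. Zhang: Optimal large time behavior of the compressible bipolar Navier-Stokes-Poisson system with unequal viscosities, (2021), arXiv:2104.08565.
\bibitem{DL} R.J. Duan, S.Q. Liu: Cauchy problem on the Vlasov-Fokker-Planck equation coupled with the compressible Euler equations through the friction force, Kinet. Relat. Models, 6(2013), 687--700.
\bibitem{DS} R.J. Duan, R.M. Strain: Optimal time decay of the Vlasov-Poisson-Boltzmann system in $\R^3$, Arch. Ration. Mech. Anal., 199(2011), 291--328.
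\bibitem{Gre} E. Grenier: Oscillations in quasineutral plasmas, Comm. Partial Differential Equations, 21(1996), 363--394.
\bibitem{GW} Y. Guo, Y.J. Wang: Decay of dissipative equations and negative Sobolev spaces, Comm. Partial Differential Equations, 37(2012), 2165--2208.
\bibitem{Hen} D. Henry: Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HZ} D. Hoff, K. Zumbrun: Multi-dimensional diffusion waves for the Navier-Stokes equations of compressible flow, Indiana Univ. Math. J., 44(1995), 603--676.
\bibitem{Kaw} S. Kawashima: The Boltzmann equation and thirteen moments, Japan J. Appl. Math., 7(1990), 301--320.
\bibitem{LMW} F.C. Li, Y.M. Mu, D.H. Wang: Strong solutions to the compressible Navier-Stokes-Vlasov-Fokker-Planck equations: global existence near the equilibrium and large time behavior, SIAM J. Math. Anal., 49(2017), 984--1026.
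\bibitem{LNW} F.C. Li, J.K. Ni, D.H. Wang: Global well-posedness and inviscid limit of the compressible Navier-Stokes-Vlasov-Fokker-Planck system with density-dependent friction force, (2026), arXiv:2603.07411.
\bibitem{LMZ} H.L. Li, A. Matsumura, G.J. Zhang: Optimal decay rate of the compressible Navier-Stokes-Poisson system in $\R^3$, Arch. Ration. Mech. Anal., 196(2010), 681--713.
\bibitem{LS} H.L. Li, L.Y. Shou: Global existence and vanishing viscosity limit of the compressible Navier-Stokes-Vlasov-Fokker-Planck system in critical spaces, (2026), arXiv:2609.17362.
\bibitem{MV} A. Mellet, A. Vasseur: Global weak solutions for a Vlasov-Fokker-Planck/Navier-Stokes system of equations, Math. Models Methods Appl. Sci., 17(2007), 1039--1063.
\bibitem{Sch} M.E. Schonbek: $L^2$ decay for weak solutions of the Navier-Stokes equations, Arch. Ration. Mech. Anal., 88(1985), 209--222.
\bibitem{Vil} C. Villani: Hypocoercivity, Mem. Amer. Math. Soc., 202(2009), no. 950.
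\bibitem{WZ} X.P. Wang, L. Zhu: Global-in-time $L^p$-$L^q$ estimates for solutions of the Kramers-Fokker-Planck equation, (2021), arXiv:2107.03246.
\bibitem{Wan} Y.J. Wang: Decay of the Vlasov-Poisson-Boltzmann system, (2011), arXiv:1111.6335.
\bibitem{Zho} M.Y. Zhong: Green's function and the pointwise behaviors of the Vlasov-Poisson-Fokker-Planck system, Acta Math. Sci., 43(2023), 205--236.
\end{thebibliography}
\end{document}
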